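\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}
\newcommand{\xs}{\slashed{x}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\G}{{\cal G}}
\newcommand{\qq}{\langle\bar qq\rangle}
\begin{document}
\begin{center}
{\large {\bf \sc{Decay width of the pentaquark state $\Theta^+(1540)$ with soft-gluon light-cone QCD sum rules}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we derive a closed-form sum rule for the coupling constant $g_{\Theta NK}$ of a negative-parity $\Theta^+(1540)$ with the diquark-triquark current. The earlier leading-order sum rules have no singularity in the pentaquark channel, and hard-gluon exchange has been thought necessary to produce one. We show that a soft gluon shared with the kaon produces it already at order $\alpha_s^0$. The resulting sum rule needs no fitted subtraction constant, no soft-meson limit and no extrapolation in the kaon virtuality. With the usual pole-plus-continuum model it gives $|g_{\Theta NK}|=0.8\pm0.4$, with a central width of $35$ MeV. An approximate separation of the $N(1535)$ lowers the width to about $4$ MeV. We also find misplaced powers of $\pi$ in the sum rule which gave $\Gamma_\Theta<4$ MeV for the same current.
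\end{abstract}

\section{Introduction}

A narrow baryon with quark content $uudd\bar s$ was predicted in the chiral soliton model \cite{DPP} and reported in 2003 \cite{LEPS}. Most later searches were negative \cite{Review}, and the Belle collaboration set the limit $\Gamma_\Theta<0.64$ MeV at $90\%$ confidence level for a mass of $1539$ MeV \cite{Belle}. The theoretical problem remains, and it is common to all multiquark hadrons: how to calculate in QCD a decay which needs no quark pair creation.

Wang, Yang and Wan \cite{WYW} studied the case $J^P=\frac12^-$ with a three-point sum rule and Zhu's diquark-triquark current \cite{Zhu}. They obtained $|g_{\Theta NK}|=0.175\pm0.084$ and $\Gamma_\Theta<4$ MeV. Their method is that of Eidem\"uller et al. \cite{Eid}, who used another current and found $3.5\pm1.8$ from all diagrams and $0.83\pm0.42$ from the color-connected ones. In both works the QCD side does not depend on the virtuality $p'^2$ of the pentaquark. The coupling is extracted by setting $p'^2$ equal to the nucleon virtuality and fitting an unknown constant.

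Ioffe and Oganesian \cite{IO} pointed out that diagrams without a cut in $p'^2$ describe only a background. They concluded that a hard gluon must be exchanged, so that $\Gamma_\Theta\propto\alpha_s^2$ for every current without derivatives. Lucha and Melikhov argued similarly for general fall-apart decays \cite{LM}. The most complete calculation that we know of is Oganesian's \cite{Oga}, for positive parity and a different current. He evaluated the leading hard-gluon term numerically at spacelike kaon momentum and extrapolated it to $q^2=0$. Light-cone sum rules have also been applied to multiquark decays, but there the meson distribution amplitudes reduce to local matrix elements and the soft-meson limit is taken \cite{AAS}.

In this article, we observe that this reduction does not happen for the quark-antiquark-gluon component of the kaon. The quark and antiquark sit at the pentaquark vertex, but the gluon does not. It carries a finite fraction of the kaon momentum into the nucleon cluster and generates a cut in $p'^2$ at order $\alpha_s^0$. The same mechanism is known from the non-factorizable corrections to $B\to\pi\pi$ \cite{Kho}. We calculate it for all three quark-antiquark-gluon matrix elements of dimension five. The largest contribution comes from a twist-five amplitude whose normalization is fixed by the mixed condensate.

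Section 2 contains the derivation of the sum rule, section 3 the numerical results and their limitations, and section 4 the conclusion.

\section{Light-cone QCD sum rules for the coupling constant $g_{\Theta NK}$}

We start from the correlation function
\begin{equation}
\Pi(p,q)=i\int d^4x\,e^{-ip\cdot x}\langle0|T\{\eta_\Theta(0)\bar\eta_N(x)\}|K^+(q)\rangle
=A+B\,\qs\ps+C\,\qs+D\,\ps\,,
\label{corr}
\end{equation}
where $A,B,C,D$ depend on $p^2$ and $p'^2=(p+q)^2$. The currents are those of Ref.\cite{WYW}, taken from Refs.\cite{Zhu,Ioffe},
\begin{align}
\eta_\Theta&=\frac1{\sqrt2}\,\epsilon^{abc}(u_a^TC\gamma_5d_b)\left\{u_e(\bar s_ei\gamma_5d_c)-d_e(\bar s_ei\gamma_5u_c)\right\},\label{eta}\\
\eta_N&=\epsilon^{abc}(d_a^TC\gamma_\mu d_b)\gamma_5\gamma^\mu u_c\,.
\end{align}
Only $|g_{\Theta NK}|$ is needed, so we drop the phase common to all four amplitudes.

On the hadronic side we use the same pole residues $\lambda_N$, $\lambda_\Theta$ and the same non-derivative $\Theta nK^+$ vertex as Ref.\cite{WYW}. The double pole is
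\begin{equation}
g_{\Theta NK}\lambda_\Theta\lambda_N\frac{(\ps+\qs+m_\Theta)(\ps+m_N)}{(m_\Theta^2-p'^2)(m_N^2-p^2)}\,.
\end{equation}
Each current also couples to states of the opposite parity, for which the mass in the numerator changes sign. A pair of states with signed masses $\mu$ (nucleon channel) and $\mu'$ (pentaquark channel) therefore has residues in the ratio
\begin{equation}
A:B:C:D=\mu(\mu+\mu'):1:\mu:(\mu+\mu')\,.
\label{ratio}
\end{equation}
Following the idea of Ref.\cite{KKMW}, we use the combination $A+m_N(m_+-m_N)B$. On the nucleon pole it is proportional to $m_N(\mu'+m_+)$, so it removes a positive-parity state of effective mass $m_+$ from the pentaquark channel.

On the QCD side we work at order $\alpha_s^0$, with $q^2=0$, massless quarks and flavor-symmetric distribution amplitudes. We keep one gluon field. Extra quark pairs are factorized into the local condensate, as in Ref.\cite{WYW}. We write
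\[
Y=-x^2,\qquad t=q\cdot x,\qquad a=-4\pi^2\qq,\qquad \bar v=1-v,\qquad \G=\tfrac12g_s\gamma^{\mu\nu}G_{\mu\nu},
\]
where $\gamma^{\mu\nu}$ and $\gamma^{\mu\nu\rho}$ are antisymmetrized products and $D_\mu=\partial_\mu-ig_sA_\mu$. In the gauge $x\cdot A(x)=0$ the propagator $\langle q(0)\bar q(x)\rangle$ is $S+S_G$, with \cite{BB}
\begin{align}
S&=c+\zeta\xs\,,\qquad c=\frac{a}{48\pi^2}\,,\qquad\zeta=-\frac{i}{2\pi^2Y^2}\,,\nonumber\\
S_G&=\frac1{8\pi^2Y}\int_0^1dv\left[v\,\xs\,\G(vx)+\bar v\,\G(vx)\,\xs\right].
\label{prop}
\end{align}

The field $\bar s$ and one of the two $u$ fields in Eq.(\ref{eta}) annihilate the kaon. We denote their matrix element $\langle0|u_\alpha\bar s_\beta|K^+\rangle$, summed over color, by $K_{\alpha\beta}$. The other three fields are contracted with $\bar\eta_N$ by the rule
\[
d_{i\alpha}d_{j\beta}u_k\to2\epsilon^{ijk}(S\gamma_\mu CS^T)_{\alpha\beta}\,S\gamma^\mu\gamma_5\,.
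\]
There are two choices of $u$ in each of the two terms of Eq.(\ref{eta}). With $\widetilde\Gamma=C\Gamma^TC^{-1}$ and $X=\widetilde S\gamma_5K\gamma_5S$, the matrix element in Eq.(\ref{corr}) becomes
\begin{equation}
\sqrt2\,i\left\{{\cal C}_1K\gamma_5S\gamma_\mu\widetilde S\gamma_5S
+{\cal C}_2S_e\left(\gamma_\mu X-{\rm tr}[\gamma_\mu X]+{\rm tr}[\gamma_5K]\,\gamma_\mu\widetilde S\gamma_5S\right)\right\}\gamma^\mu\gamma_5\,.
\label{master}
\end{equation}
Here $S_e$ is the line which carries the free Dirac index of $\eta_\Theta$. The first term comes from the color-singlet pair $u_e\bar s_e$.

Without a gluon the color factors are ${\cal C}_1=6$ and ${\cal C}_2=2$. Only $K=-\frac i4f_K\gamma_5\qs$ contributes to $B$, and the coefficient of $\qs\xs$ in Eq.(\ref{master}) is $\sqrt2f_K\zeta(7\zeta^2x^2+11c^2)$. This gives
\begin{equation}
B_0=\sqrt2f_K\left\{\frac{7}{2^9\,4!\,\pi^4}\int_0^\infty ds\frac{s^2}{s-p^2}-\frac{11\qq^2}{2^43^2\,p^2}\right\}.
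\label{B0}
\end{equation}
We can compare $B_0$ with the two $1/q^2$ terms in Eq.(19) of Ref.\cite{WYW} (arXiv version), using $\lambda_K=\langle0|\bar si\gamma_5u|K^+\rangle$ and the chiral-limit relation $f_K\lambda_K=-\qq-\langle\bar ss\rangle$. The rational coefficients and the relative sign agree, which checks Eq.(\ref{master}). The powers of $\pi$ do not: the denominators there contain $\pi^6$ and $\pi^4$ instead of $\pi^4$ and $1$. The first diagram has two loops and the second has none, which confirms Eq.(\ref{B0}). At the parameters of the figures of Ref.\cite{WYW}, correcting these two terms raises the QCD side of that sum rule by a factor of about $12$. In any case $B_0$ does not depend on $p'^2$, and a Borel transform in $p'^2$ removes it.

Now let the kaon contain a gluon, so that $K$ stands for the color-octet pair contracted with it. The color projector is $t^A/4$. Then ${\cal C}_1=0$, while ${\cal C}_2=2$ if the gluon is attached to $S_e$ and ${\cal C}_2=-1$ if it is attached to either of the other lines. Two symmetries simplify the result.

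First, charge conjugation combined with $u\leftrightarrow s$ requires $\widetilde K=-K$, because $u$ and $\bar s$ are at the same point. Hence $K=K_V+K_T$ has only vector and tensor parts, and ${\rm tr}[\gamma_5K]=0$. The two lines in $X$ have equal color factors, so $\widetilde X=-X$ as well. The tensor part of $X$ drops out because $\gamma_\mu\gamma^{\alpha\beta}\gamma^\mu=0$. The vector part $\slashed V$, with $V_\mu=\frac14{\rm tr}[\gamma_\mu X]$, acquires the factor $-2-4=-6$.

Second, suppose that the gluon is attached to a line inside $X$. Then $V_\mu$ is a pseudovector built from $x$ and $q$ alone, and it vanishes. All one-gluon diagrams thus reduce to the single term
\begin{equation}
-12\sqrt2\,i\,S_G\,\slashed V\gamma_5\,,\qquad
\slashed V=\zeta^2\xs K_V\xs-c^2K_V+c\,\zeta\,[K_T,\xs]\,.
\label{single}
\end{equation}
If $S_e$ is instead a condensate line in the gluon field, it contains an even number of Dirac matrices and contributes only to $C$ and $D$. So Eq.(\ref{single}) is complete for $A$ and $B$ in our approximation.

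Lorentz invariance and the two symmetries allow three local matrix elements of dimension five,
\begin{gather}
\langle0|\bar s\gamma_\mu\gamma_5\,i\G\,u|K^+\rangle=if_K\delta_K^2q_\mu\,,\qquad
\langle0|\bar s\,i\gamma_5\,i\G\,u|K^+\rangle=\tfrac12\kappa_K\,,\nonumber\\
z^\mu z_\rho\langle0|\bar s\,\sigma_{\mu\nu}\gamma_5\,g_sG^{\rho\nu}u|K^+\rangle=2if_{3K}(q\cdot z)^2\qquad(z^2=0)\,.
\label{local}
\end{gather}
The constants $f_{3K}$ and $\delta_K^2$ are the usual twist-three and twist-four parameters \cite{NSVVZ,BBL}. The equation of motion $i\G u=D^2u$ fixes the sign conventions in the first line. In the chiral limit the soft-kaon theorem relates $\kappa_K$ to the mixed condensate in the same way as it relates $\lambda_K$ to the quark condensate. Therefore
\begin{equation}
\kappa_K=m_0^2\lambda_K\,,\qquad m_0^2=\langle\bar qg_s\sigma Gq\rangle/\qq\,.
\label{kappa}
\end{equation}

To move the gluon to the point $vx$ we separate its light-cone spin projections $s=0,\pm1$. With the projectors $\Lambda=\qs\xs/2t$ and $\bar\Lambda=\xs\qs/2t$, we put
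\[
\gamma_+^{\mu\nu}=\Lambda\gamma^{\mu\nu}\bar\Lambda\,,\qquad
\gamma_-^{\mu\nu}=\bar\Lambda\gamma^{\mu\nu}\Lambda\,,\qquad
\gamma_0^{\mu\nu}=\gamma^{\mu\nu}-\gamma_+^{\mu\nu}-\gamma_-^{\mu\nu}\,.
\]
Each component has its own distribution in the gluon momentum fraction $\alpha$,
\begin{align}
\G(vx)\otimes K=\int_0^1d\alpha\,e^{-i\alpha vt}\Big\{&\frac{f_K\delta_K^2}{24}\sum_{s=0,+}\psi_s\,\gamma_s^{\mu\nu}\otimes\gamma_5\gamma_{\mu\nu\rho}q^\rho
-\frac{\kappa_K}{96}\sum_{s=0,\pm}\phi_s\,\gamma_s^{\mu\nu}\otimes\gamma_5\gamma_{\mu\nu}\nonumber\\
&+\frac{f_{3K}}4\,\chi\,q_\mu q^\rho\,\gamma^{\mu\nu}\otimes\gamma_5\gamma_{\rho\nu}\Big\}.
\label{nonlocal}
\end{align}
The distributions are normalized to one, and the coefficients follow from Eq.(\ref{local}) with $\langle\bar s\Gamma u\rangle=-{\rm tr}[\Gamma K]$.

We keep the lowest conformal partial wave, since the higher ones are normalized by operators of dimension six or more. For partons of conformal spins $j_i$ this wave is proportional to $\prod_i\alpha_i^{2j_i-1}$ \cite{BF,BBL}. After integration over the quark fractions it becomes $\alpha^{1+s}\bar\alpha^{2+s'}$, where $s'$ is the spin projection of the quark pair. We have $s+s'=1,0,2$ in the three terms of Eq.(\ref{nonlocal}), so
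\begin{gather}
\psi_0=20\alpha\bar\alpha^3,\qquad\psi_+=30\alpha^2\bar\alpha^2,\qquad\chi=60\alpha^2\bar\alpha^3,\nonumber\\
\phi_+=12\alpha^2\bar\alpha,\qquad\phi_0=12\alpha\bar\alpha^2,\qquad\phi_-=4\bar\alpha^3.
\end{gather}

Only four Dirac contractions occur in Eq.(\ref{single}). They follow from
\[
\gamma_+^{\mu\nu}\otimes\gamma_{\mu\nu}=\frac2t\,\qs\gamma_\perp^i\otimes\slashed n\gamma_{\perp i}\,,\qquad n=x-\frac{x^2}{2t}\,q\,,
\]
from the same relation with $q\leftrightarrow n$ for $s=-1$, and from the usual four-dimensional contraction identities. Under the $\alpha$ integral they are
\begin{align}
\G K_V&=-\frac{f_K\delta_K^2}{12}\gamma_5\qs(\psi_0+2\psi_+),&
\G\xs K_V&=\frac{f_K\delta_K^2}{12}\gamma_5(\psi_0\xs\qs+2\psi_+\qs\xs),\nonumber\\
\G K_T&=\frac{\kappa_K}{24}\gamma_5(\phi_0+2\Lambda\phi_++2\bar\Lambda\phi_-),&
\G\xs K_T&=-f_{3K}\gamma_5\,t\,\qs\,\chi\,.
\end{align}
Inserting these and Eq.(\ref{prop}) into Eq.(\ref{single}), we obtain
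\begin{align}
\frac{\sqrt2\,i}{32\pi^6}&\int_0^1dv\int_0^1d\alpha\,e^{-i\alpha vt}\Big\{
\frac{f_K\delta_K^2}{Y^4}\left[(\psi_0+2\bar v\psi_+)\qs\xs+2v\psi_+\xs\qs\right]\nonumber\\
&+\frac{a^2f_K\delta_K^2}{576\,Y}\left[2\bar v\psi_+\qs\xs+(\psi_0+2v\psi_+)\xs\qs\right]
-\frac{i\,af_{3K}\,t}{2Y^3}\,\chi\left[\bar v\qs\xs+v\xs\qs\right]\nonumber\\
&+\frac{i\,a\kappa_K}{48\,Y^2}\left[\phi_0+2v\phi_++2\bar v\phi_-+\frac{\qs\xs}{t}(1-2v)(\phi_+-\phi_-)\right]\Big\}.
\label{xspace}
\end{align}

The Fourier transform of Eq.(\ref{xspace}) depends on
\[
P^2=(p+wq)^2=\bar wp^2+wp'^2,\qquad w=\alpha v\,,
\]
and so it has cuts in both $p^2$ and $p'^2$. We can also see why the argument of Refs.\cite{IO,LM} does not exclude it. If $e^{-iwt}$ is expanded in local operators, every finite order is a polynomial in $p'^2$ and has no cut. That series converges only for $|p'^2-p^2|\le|p^2|$, and the cut belongs to its sum.

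For a weight $h(v)$ we define $[f]_h=\int_w^1d\alpha\,f(\alpha)h(w/\alpha)/\alpha$. The required integrals are
\begin{gather}
[2\psi_+]_v=20w\bar w^3,\quad[2\psi_+]_{\bar v}=[\psi_0]_1=5\bar w^4,\quad[\chi]_v=15w\bar w^4,\quad[\chi]_{\bar v}=3\bar w^5,\nonumber\\
[\phi_0]_1=4\bar w^3,\quad[\phi_+]_v=6w\bar w^2,\quad[\phi_+]_{\bar v}=2\bar w^3,\quad[\phi_-]_{\bar v}=4L(w),\nonumber\\
L(w)=-(1+3w)\ln w-\frac{17}6+\frac32w+\frac32w^2-\frac16w^3.
\end{gather}
We use $\xs\qs=2t-\qs\xs$ and integrate by parts, which replaces $t$ by $-i\partial_w$. The boundary terms vanish at $w=1$ and do not depend on $p'^2$ at $w=0$. In the last term of Eq.(\ref{xspace}) the inverse operation gives
\begin{equation}
\frac1t\,[\phi_+-\phi_-]_{1-2v}\ \to\ iw\,[\phi_+-\phi_-]_{\bar v}=2iw\,(\bar w^3-2L)\,.
\end{equation}

Up to polynomials in $P^2$,
\begin{equation}
i\int d^4x\,\frac{e^{-iP\cdot x}}{Y^n}=\pi^2k_n\Gamma(2-n)(-P^2)^{n-2},\qquad k_n=\frac{4^{2-n}}{\Gamma(n)}\,.
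\end{equation}
We take independent Borel transforms $p^2\to M_N^2$ and $p'^2\to M_\Theta^2$. They turn $\int dw\,F(w)\Gamma(\nu)(-P^2)^{-\nu}$ into $M^{4-2\nu}F(w_0)$ \cite{BBKR}, where
\begin{equation}
\frac1{M^2}=\frac1{M_N^2}+\frac1{M_\Theta^2}\,,\qquad w_0=\frac{M_N^2}{M_N^2+M_\Theta^2}\,.
\end{equation}
The net replacements are $Y^{-n}\to\pi^2k_nM^{2n}$ and $\qs\xs\,Y^{-n}\to2i\pi^2k_n\qs\ps\,M^{2n-2}$.

A pair of states with squared masses $s$ and $s'$ now has the weight $e^{-\sigma/M^2}$, with $\sigma=\bar w_0s+w_0s'$. The transitions between ground states and excited states are thus exponentially suppressed, and the fitted constant of Refs.\cite{WYW,Eid} is not needed. We assume duality outside the triangle $\sigma<\sigma_0$. This multiplies $M^{2n}$, for $n\ge1$, by $E_{n-1}$, where
\[
E_n=1-e^{-\sigma_0/M^2}\sum_{k=0}^n\frac1{k!}\Big(\frac{\sigma_0}{M^2}\Big)^k.
\]
Collecting the terms, we arrive at the sum rule
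\begin{equation}
|g_{\Theta NK}|=\frac{\sqrt2}{1536\pi^4}\,
\frac{\big|\widehat A+m_N(m_+-m_N)\widehat B\big|}{\lambda_N\lambda_\Theta\,m_N(m_\Theta+m_+)}\,
\exp\frac{\bar w_0m_N^2+w_0m_\Theta^2}{M^2}\,,
\label{SR}
\end{equation}
where, at $w=w_0$,
\begin{align}
\widehat A={}&20f_K\delta_K^2\,\bar w^2(4w-1)M^8E_3+360\,af_{3K}\,\bar w^2(5w-2)M^6E_2\nonumber\\
&+4a\kappa_K\left[\bar w^2(1+2w)+2L\right]M^4E_1+40\,a^2f_K\delta_K^2\,w\bar w^2M^2E_0\,,\label{A}\\
\widehat B={}&10f_K\delta_K^2\,\bar w^3(1-3w)M^6E_2+180\,af_{3K}\,\bar w^3(1-3w)M^4E_1\nonumber\\
&-4a\kappa_K\,w\left[\bar w^3-2L\right]M^2E_0-\frac{40}3a^2f_K\delta_K^2\,w\bar w^3.\label{B}
\end{align}
These expressions are non-zero for a current without derivatives, and no hard gluon has been exchanged.

\section{Numerical Results}

From Ref.\cite{WYW} we take $\qq=-(0.24\pm0.01\ {\rm GeV})^3$, $\lambda_N=(2.4\pm0.2)\times10^{-2}$ GeV$^3$, $\lambda_\Theta=(1.4\pm0.2)\times10^{-4}$ GeV$^6$ and $m_s=0.14$ GeV. The masses are $m_N=0.94$ GeV, $m_K=0.494$ GeV and $m_\Theta=1.54$ GeV. At the scale $1$ GeV the kaon parameters are $f_K=0.16$ GeV, $\delta_K^2=(0.20\pm0.06)$ GeV$^2$ and $f_{3K}=(4.5\pm1.5)\times10^{-3}$ GeV$^2$ \cite{BBL}. With $\lambda_K=f_Km_K^2/m_s$ and $m_0^2=(0.8\pm0.2)$ GeV$^2$ \cite{BI}, Eq.(\ref{kappa}) gives $\kappa_K=(0.22\pm0.07)$ GeV$^4$, where we allow $20\%$ for flavor symmetry breaking. We vary the effective mass over $m_+=(1.80\pm0.26)$ GeV, which includes degeneracy of the two parities.

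As the central point we choose $M_N^2=1.5$ GeV$^2$ and $M_\Theta^2=3$ GeV$^2$, that is, $M^2=1$ GeV$^2$ and $w_0=\frac13$. The thresholds of the two channels are $1.9$ GeV$^2$ \cite{WYW} and $4$ GeV$^2$ \cite{Zhu}. We take $\sigma_0=(2.25\pm0.35)$ GeV$^2$, which runs from the smaller threshold to their weighted mean. Here $L=0.0244$ and $E_{0,1,2,3}=0.895,\ 0.657,\ 0.391,\ 0.191$. In GeV units, and in the order of Eqs.(\ref{A},\ref{B}),
\begin{align}
\widehat A&=0.018-0.051+0.249+0.051=0.267\,,\nonumber\\
\widehat B&=0+0-0.035-0.013=-0.048\,.
\end{align}
Eq.(\ref{SR}) then gives $|g_{\Theta NK}|=0.81$. The $\kappa_K$ term dominates, because it is enhanced both by the large value of $\lambda_K$ and by the loop factor in $a$. A calculation restricted to the usual kaon amplitudes up to twist four would miss it.

The dependence on the Borel parameters is shown in Table 1. It is weak in $M^2$ and about $\pm20\%$ in $w_0$.

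\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
\hline
$M^2$ (GeV$^2$)&$w_0=1/4$&$w_0=1/3$&$w_0=2/5$\\
\hline
0.80&0.69&0.86&1.00\\
1.00&0.64&0.81&0.93\\
1.25&0.62&0.78&0.89\\
\hline
\end{tabular}
\caption{$|g_{\Theta NK}|$ from Eq.(\ref{SR}) with the central inputs.}
\end{table}

The uncertainties are $0.25$ from $\kappa_K$, $0.19$ from the Borel parameters, $0.13$ from $\lambda_N\lambda_\Theta$, $0.11$ each from $\qq$ and $m_+$, $0.10$ from $\sigma_0$, and $0.06$ each from $\delta_K^2$ and $f_{3K}$. Adding them in quadrature, we obtain
\begin{equation}
|g_{\Theta NK}|=0.8\pm0.4\,.
\label{g}
\end{equation}
With the decay momentum $k=0.269$ GeV, the width summed over $nK^+$ and $pK^0$ is
\begin{equation}
\Gamma_\Theta=\frac{g_{\Theta NK}^2\,k}{4\pi m_\Theta^2}\left[(m_\Theta+m_N)^2-m_K^2\right]=53\,g_{\Theta NK}^2\ {\rm MeV}.
\end{equation}
The central value is $35$ MeV, and Eq.(\ref{g}) corresponds to about $9$--$80$ MeV. The Belle limit requires $|g_{\Theta NK}|<0.11$. Eq.(\ref{g}) is close to the color-connected value of Ref.\cite{Eid}, but the currents and the sum rules differ, so we do not regard this as a check.

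The error in Eq.(\ref{g}) is parametric, and three other effects should be kept in mind.

The first is the $N(1535)$, which we have left in the continuum as Ref.\cite{WYW} does. By Eq.(\ref{ratio}), the combination $A+m_*D+(m_+-m_N)(C+m_*B)$ is proportional to $(\mu+m_*)(\mu+\mu'+m_+-m_N)$. With $m_*=1.535$ GeV it removes this state as well. At our order the cuts of $C$ and $D$ in $p'^2$ come only from a gluon on a condensate line, which we have not calculated. If they are neglected, the fraction in Eq.(\ref{SR}) is replaced by
\begin{equation}
\frac{\big|\widehat A+m_*(m_+-m_N)\widehat B\big|}{\lambda_N\lambda_\Theta(m_N+m_*)(m_\Theta+m_+)}\,.
\end{equation}
The central values then fall to $|g_{\Theta NK}|\approx0.27$ and $\Gamma_\Theta\approx4$ MeV. The hadronic model can therefore change the coupling by a factor of three.

The second is the truncation. We have omitted the hard-gluon terms of order $\alpha_s$, the higher conformal waves, the terms with two gluon fields and the non-factorizable four-quark matrix elements. The largest term in Eq.(\ref{A}) is not the one of lowest dimension, and we have not shown that the omitted terms are small.

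The third is the non-resonant $NK$ continuum. Like the earlier sum rules, ours assigns all the low-lying $\frac12^-$ strength to one pole. If the $NK$ states take part of the two-point sum rule \cite{KMN}, then $\lambda_\Theta$ is smaller and $|g_{\Theta NK}|$ is larger. If they also dominate Eq.(\ref{corr}), the sum rule does not measure the width of a resonance. Our numbers are thus sum rule estimates under pole dominance, and they are not rigorous bounds.

\section{Conclusion}

In this article, we have shown that the $\Theta^+\to NK$ sum rule has a cut in the pentaquark channel without hard-gluon exchange, so the width is not in general proportional to $\alpha_s^2$. For the diquark-triquark current the soft-gluon contribution reduces to a single diagram and gives the closed-form sum rule in Eqs.(\ref{SR})--(\ref{B}), which has no fitted subtraction constant. It replaces the factorized sum rule of Ref.\cite{WYW}, which has no such cut and is suppressed by misplaced powers of $\pi$. We obtain $|g_{\Theta NK}|=0.8\pm0.4$. The central width is $35$ MeV, or about $4$ MeV when the $N(1535)$ is separated approximately. Both values exceed the experimental limit of $0.64$ MeV, so at this order the current offers no explanation for a $\frac12^-$ pentaquark as narrow as the data require.

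\end{document}
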